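\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RKK}{\mathcal{R}KK}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ind}{\mathbf{Index}}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

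\begin{document}

\title{A short proof of the index theorem in twisted K-homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of B.-L. Wang's theorem that the topological and the analytical twisted K-homology of a smooth manifold are isomorphic, and that the isomorphism carries the topological index to the analytical index. A map from a sphere to a bundle of Fredholm operators is itself a Kasparov module, and this defines the comparison map for every space. For an open subset of Euclidean space, three straight-line homotopies show that this map is an isomorphism. The general case follows by retraction. Twisted Poincar\'e duality is a consequence of the proof and is not assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the form given to it by Baum and Douglas \cite{BD}, the Atiyah--Singer index theorem \cite{ASi} compares two versions of the K-homology of a closed manifold $X$. A symbol class in $K^0(T^*X)$ has a topological index in one and an analytical index in the other, and a natural isomorphism takes the first to the second.

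Wang \cite{W} extended this to K-theory twisted by a map $\alpha:X\to K(\ZZ,3)$. The twisting determines a bundle $\cF$ of spaces of Fredholm operators and a bundle $\cA$ of algebras of compact operators. Topological twisted K-homology $K^t$ is formed from the homotopy groups of $\cF/X$. Analytical twisted K-homology $K^a$ is Kasparov's K-homology of the algebra of sections of $\cA$. We give a new proof of the main theorem of \cite{W}, including the form it takes in \cite[Theorem 5.1]{W}.

\medskip
\noindent\textbf{Main Theorem} (Cf. Theorems \ref{thm:iso}, \ref{thm:symbol} and \ref{thm:spinc}).
{\em Let $X$ be a smooth manifold with a twisting $\alpha$, and let $\pi:T^*X\to X$ be its cotangent bundle.
\begin{enumerate}
\item There is a natural isomorphism $\Phi:K^t_{ev/odd}(X,\alpha)\to K^a_{ev/odd}(X,\alpha)$.
\item The topological and analytical indices form a commutative triangle of isomorphisms
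\[
\xymatrix{
& K^{ev/odd}(T^*X,\alpha\circ\pi)\ar[dl]_{\ind_t}\ar[dr]^{\ind_a}&\\
K^t_{ev/odd}(X,\alpha)\ar[rr]_{\Phi}&&K^a_{ev/odd}(X,\alpha).}
\]
\item Every closed $\alpha$-twisted $Spin^c$ manifold $M$ over $X$ satisfies
\[
\Phi(\ind_t(M))=\ind_a(M).
\]
\end{enumerate}}
\medskip

All groups are taken with compact supports. This is no condition when $X$ is closed, and for non-compact $X$ the theorem is false without it (Remark \ref{rem:support}). We also obtain (1) and (3) for paracompact Hausdorff spaces with the homotopy type of a finite CW complex. For (1), this extension was anticipated in \cite{W}.

In \cite{W}, the map $\Phi$ is a composite of two Poincar\'e dualities. The topological one is proved by lifting classes to twisted $Spin^c$ bordism and applying transversality. The analytical one is quoted from \cite{EEK}. We define $\Phi$ first. A twisted K-class on a space $U$ over $X$ is a Kasparov module, from the sections of $\cA^{op}$ to $C_0(U)$, that is linear over the functions on $X$. A map $S^d\to\cF/X$ gives such a class on an open subset of $\RR^d$, and $\Phi$ forgets the linearity. When $X$ is open in Euclidean space, linearity can be restored by multiplying with the Bott element along the diagonal, and the identities needed are straight-line homotopies. We use no duality theorem, transversality, Conner--Floyd theorem or Mayer--Vietoris sequence. The one computation with Dirac operators does not involve $\alpha$.

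Several ingredients come from earlier work. The Bott element along the diagonal is the flat case of Kasparov's local dual Dirac element \cite{K2}, twisted as by Echterhoff, Emerson and Kim \cite{EEK}; see also Tu \cite{Tu}. Closest to our argument is the second duality isomorphism of Emerson and Meyer \cite{EM}, which also forgets linearity. The analytical half of Proposition \ref{prop:open} is a flat case of these dualities, and we prove it directly by a form of Atiyah's rotation trick \cite{At}. The topological half adapts the graph embeddings used for wrong-way maps \cite{CS} and for Spanier--Whitehead duality \cite{DP}. Our cycles are a framed variant of those in \cite{BD,BCW}. Cycle models are usually compared with Kasparov theory by induction over cells, as in \cite{BHS,DGL}. Hebestreit and Sagave \cite{HS} give a multiplicative comparison of parametrized K-theory spectra with Kasparov theory. What we add is the observation that, once $\Phi$ is defined on cycles, one elementary construction proves both dualities and the comparison together.

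Section \ref{sec:review} fixes the definitions, and Section \ref{sec:cycles} constructs $\Phi$. In Section \ref{sec:iso} we prove that $\Phi$ is an isomorphism, and in Section \ref{sec:index} we compare the indices. Results of \cite{W} are numbered as in its arXiv version.

\section{Review of twisted K-theory and K-homology}\label{sec:review}

Let $X$ be a paracompact Hausdorff space. A twisting $\alpha$ classifies a principal bundle $\cP$ for the projective unitary group of a separable Hilbert space, with the norm topology. The conjugation actions on compact operators and on Fredholm operators give the bundles $\cA$ and $\cF$. We regard $X$ as the section of identity operators in $\cF$. The letter $Q$ always denotes a compact metrizable subset of $X$, and
\[
A_Q=C(Q,\cA^{op}).
\]
Manifolds are second countable and have no boundary. Fix a Bott generator $\beta\in K^0(\RR^2)$, and write $\beta_m\in K^0(\RR^m)$ for $\beta^{m/2}$ when $m$ is even.

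\begin{definition}
The topological and analytical twisted K-homology groups are
\[
K^t_n(X,\alpha)=\varinjlim_k\pi_{n+2k}(\cF/X),\qquad
K^a_n(X,\alpha)=\varinjlim_Q KK(A_Q,C_0(\RR^n)).
\]
The first limit is formed with fibrewise multiplication by $\beta$, a fibrewise based map $S^2\wedge_X\cF\to\cF$. In the second group, multiplication by $\beta$ identifies the degrees $n$ and $n+2$.
\end{definition}

Both groups are covariant for maps covered by maps of principal bundles. Both are homotopy invariant, since a homotopy of bundle maps induces a homotopy on $\cF/X$ and, over each $Q$, a homotopy of $*$-homomorphisms.

Let $\Cl_d$ be the complex Clifford algebra of $\RR^d$, with $v^*=v$ and $v^2=|v|^2$. Let $[\RR^d]\in KK(C_0(\RR^d),\Cl_d)$ be the Dirac class, which is invertible by Bott periodicity. Complex conjugation of modules, followed by the product with $[\RR^d]$, gives
\begin{equation}\label{eq:conj}
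KK(A_Q,C_0(\RR^d))\cong KK(C(Q,\cA),\Cl_d)=KK^d(C(Q,\cA),\CC).
\end{equation}
So for compact metrizable $X$ we recover the group $K^a$ of \cite{W}, where conjugation is used in the same way to pass from $-\alpha$ to $\alpha$. We choose the sign of the periodicity isomorphism on the right of \eqref{eq:conj} to agree with that on the left.

\begin{remark}\label{rem:support}
For $X=\RR$ and trivial $\alpha$, we have $K^t_0=\ZZ$, whereas $KK(C_0(\RR),\CC)=0$. Hence the limit over $Q$ cannot be replaced by the K-homology of $C_0(X,\cA)$.
\end{remark}

Let $U$ be a second countable, locally compact Hausdorff space, let $g:U\to X$ be continuous, and let $\cC$ be a bundle of Clifford algebras on $U$. Put
\[
K(U,g;\cC)=KK(\CC,C_0(U,g^*\cA\otimes\cC)),\qquad K(U,g)=K(U,g;\CC).
\]
The group $K(U,g)$ is naturally the set of homotopy classes of sections of $g^*\cF$ that equal $1$ outside a compact set \cite{R,ASe}. The only property of the map $S^2\wedge_X\cF\to\cF$ that we use is that it sends a section representing $\xi$ to one representing $\beta\times\xi$. The twisted K-groups of a manifold $Y$ are $K^n(Y,\alpha)=K(Y\times\RR^n,\pr_Y)$, made $2$-periodic by $\beta$.

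Suppose that $g(U)\subset Q$. A Kasparov $(A_Q,C_0(U,\cC))$-module is \emph{linear} if each $\varphi\in C(Q)$ acts on the left as $\varphi\circ g$ acts on the right. Linear modules form Kasparov's groups $\RKK(Q;-,-)$, which have the usual products \cite[2.19--2.21]{K2}.

\begin{proposition}\label{prop:linear}
If $g(U)\subset Q$, then $K(U,g;\cC)\cong\RKK(Q;A_Q,C_0(U,\cC))$ naturally.
\end{proposition}

\begin{proof}
Conjugation on the Hilbert--Schmidt operators associates a Hilbert bundle to $\cP$. Its bundle of compact operators is $\cA\otimes\cA^{op}$, acting by left and right multiplication. Tensoring over $Q$ with $\cA$ is therefore invertible up to Morita equivalence. It identifies the right-hand group with $\RKK(Q;C(Q),C_0(U,g^*\cA\otimes\cC))$. A linear action of the unital algebra $C(Q)$ is determined by the right action, so this group is $K(U,g;\cC)$.
\end{proof}

Concretely, a section of $g^*\cF$ that is unitary modulo compact operators acts on the Hilbert--Schmidt operators from the left, and $A_Q$ acts from the right.

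K-theory commutes with inductive limits, so for any $g$ each class on $U$ comes from a relatively compact open subset. Forgetting linearity thus defines a homomorphism
\[
K(U,g;\cC)\longrightarrow\varinjlim_Q KK(A_Q,C_0(U,\cC)),\qquad \xi\longmapsto\hat\xi .
\]
Since it is a forgetful map, it has the following properties.
\begin{enumerate}
\item[(I)] It commutes with extension by zero from open subsets, with pull-back along proper maps, and with multiplication by $\beta$.
\item[(II)] Let $U$ and $U'$ map to $X$ through a manifold $M$, and let $y$ be a class in $\RKK(M;C_0(U,\cC),C_0(U',\cC'))$. Then $\xi\mapsto\xi\otimes y$ maps twisted classes on $U$ to twisted classes on $U'$, and $\widehat{\xi\otimes y}=\hat\xi\otimes y$. This map is bijective if $y$ is invertible.
\end{enumerate}

\section{Euclidean cycles and the comparison map}\label{sec:cycles}

\begin{definition}
A \emph{Euclidean cycle} for $(X,\alpha)$ is a triple $(U,g,\xi)$, where $U\subset\RR^d$ is open, $g:U\to X$ is continuous and $\xi\in K(U,g)$. A compactly supported section representing $\xi$, extended by the base point, is a map $S^d\to\cF/X$. We denote its class by $[U,g,\xi]\in K^t_d(X,\alpha)$.
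\end{definition}

The class is unchanged if $U$ is shrunk to a neighbourhood of the support of the section, so we may assume that $g(U)$ lies in some $Q$. By the definition of $K^t$,
\begin{equation}\label{eq:stable}
[U,g,\xi]=[\RR^2\times U,\ g\circ\pr_U,\ \beta\times\xi].
\end{equation}
A triple of the same kind on an open subset of $[0,1]\times\RR^d$ gives a homotopy, so its two ends have the same class. In particular, even-dimensional blocks of coordinates may be reordered freely.

\begin{proposition}\label{prop:Phi}
Every element of $K^t_*(X,\alpha)$ is the class of a Euclidean cycle. There is a natural homomorphism $\Phi:K^t_*(X,\alpha)\to K^a_*(X,\alpha)$ with
\[
\Phi[U,g,\xi]=\hat\xi,
\]
where $\hat\xi$ is extended by zero from $U$ to $\RR^d$.
\end{proposition}

\begin{proof}
Choose a continuous $\chi:[0,\infty)\to[0,1]$ equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,\infty)$. For a Fredholm operator $F$, put
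\[
\kappa(F)=1+\chi(\|F-1\|)\,(F-1).
\]
The straight-line homotopy from the identity to $\kappa$ preserves Fredholm operators, fixes $1$ and commutes with conjugation. So it acts on $\cF$ and on $\cF/X$.

Let $T$ be a based compact metric space and $f:T\to\cF/X$ a based map. Let $U_f$ be the open set where $f$ is not the base point, and let $g_f:U_f\to X$ be the projection of $f$. Then $\kappa\circ f$ is a section of $g_f^*\cF$ supported in the compact set $\{\|f-1\|\geq\frac14\}$, and it defines $\xi_f\in K(U_f,g_f)$. For $T=S^d$ we get $[f]=[\kappa\circ f]=[U_f,g_f,\xi_f]$, which is the first assertion.

Put $\phi(f)=\hat\xi_f\in\varinjlim_Q KK(A_Q,C_0(T\setminus *))$. A based map $h:T'\to T$ restricts to a proper map $U_{f\circ h}\to U_f$, so $\phi(f\circ h)=h^*\phi(f)$ by (I). Taking $T=S^d\wedge[0,1]_+$ and $T=S^d\vee S^d$, we see that $\phi$ defines a homomorphism on $\pi_d(\cF/X)$. If $f$ comes from a section $s$ representing $(U,g,\xi)$, then $U_f\subset U$ and $\kappa\circ s$ is homotopic to $s$, so $\phi(f)=\hat\xi$. By (I), $\phi$ therefore commutes with multiplication by $\beta$, and it passes to the limit. Naturality is clear from the formula.
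\end{proof}

\section{Topological K-homology = Analytical K-homology}\label{sec:iso}

Let $Y\subset\RR^m$ be open, with $m$ even, and let $\alpha$ be a twisting on $Y$. A twisted K-class on $Y$ is already a Euclidean cycle, so we have a map
\[
\Psi:K^n(Y,\alpha)\longrightarrow K^t_n(Y,\alpha),\qquad \Psi(\xi)=[Y\times\RR^n,\pr_Y,\xi].
\]
It respects periodicity by \eqref{eq:stable}, and $\Phi\Psi(\xi)=\hat\xi$.

\begin{proposition}\label{prop:open}
The maps $K^n(Y,\alpha)\xrightarrow{\Psi}K^t_n(Y,\alpha)\xrightarrow{\Phi}K^a_n(Y,\alpha)$ are isomorphisms.
\end{proposition}

\begin{proof}
Given a compact $Q\subset Y$, choose a ball $B=\{|v|<\epsilon\}$ in $\RR^m$ such that $Q'=Q+\bar B$ lies in $Y$. Since $\bar B$ contracts to $0$, there are isomorphisms
\[
\tau_{x,v}:\cP_x\longrightarrow\cP_{x+v},\qquad \tau_{x,0}=1,
\]
continuous in $(x,v)\in Q\times\bar B$. Represent $\beta_m$ on $B$ by the Clifford multiplication $b(v)$ by $v/\epsilon$ on a graded spinor space $S$.

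Let $(U,g,\xi)$ be a Euclidean cycle with $U\subset\RR^d$ and $g(U)\subset Q$. For $t\in[0,1]$, put
\[
g_t:B\times U\to Y,\qquad g_t(v,u)=g(u)+tv .
\]
Transporting $\beta_m\times\xi$ by $\tau_{g(u),tv}$ gives a class $\xi_t\in K(B\times U,g_t)$. These classes are the restrictions of a single class on $[0,1]\times B\times U$, and $\xi_0=\beta_m\times\xi$.

\step{1} $\Psi$ is surjective.

Consider the isotopy of open embeddings
\[
j_t:B\times U\to\RR^m\times\RR^d,\qquad j_t(v,u)=(v+tg(u),\,u).
\]
The cycles $(j_t(B\times U),\,g_t\circ j_t^{-1},\,j_{t*}\xi_t)$ form a family over $[0,1]$, so they all have the same class. At $t=0$ this class is $[U,g,\xi]$, by \eqref{eq:stable}. At $t=1$ the map $g_1\circ j_1^{-1}$ is the projection to $Y$. Hence $[U,g,\xi]=\Psi(j_{1*}\xi_1)$.

\step{2} $\Phi\Psi$ is surjective.

For $t\in[0,1]$ we define a Kasparov $(A_{Q'},\,C_0(\RR^m)\otimes A_Q)$-module $\Theta_t$. It consists of the $C_0$-sections, over the open set
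\[
\{(y,x)\in\RR^m\times Q:\ v=y-tx\in B\},
\]
of the bundle with fibre $S\otimes\cA_x^{op}$. The operator is $b(v)$, and $a\in A_{Q'}$ acts by multiplication with $\tau_{x,tv}^{-1}(a(x+tv))$. The operator commutes with $a$. Moreover $a(1-b^2)$ is compact, because it is a section of $\cA^{op}$ vanishing at $|v|=\epsilon$. The same formulas, with $t$ as a variable, give a homotopy from $\Theta_0$ to $\Theta_1$.

The module $\Theta_0$ is the external product of $\beta_m$ with the restriction map $A_{Q'}\to A_Q$. In $\Theta_1$ we have $x+v=y$, so $\Theta_1$ lives over $y\in Q+B$ and is linear in the variable $y$. Hence, for $z\in KK(A_Q,C_0(\RR^d))$, the product $\Theta_1\otimes_{A_Q}z$ is a linear class on $(Q+B)\times\RR^d$. By Proposition \ref{prop:linear} and extension by zero, we obtain a homomorphism
\[
R_Q:KK(A_Q,C_0(\RR^d))\longrightarrow K^d(Y,\alpha),\qquad R_Q(z)=\Theta_1\otimes_{A_Q}z .
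\]
Once linearity is forgotten we may replace $\Theta_1$ by $\Theta_0$. Thus $\Phi\Psi R_Q(z)=\beta_m\times z$, which equals $z$ in $K^a_d(Y,\alpha)$.

\step{3} $\Phi\Psi$ is injective.

We first claim that every cycle with $g(U)\subset Q$ satisfies
\begin{equation}\label{eq:graph}
R_Q(\hat\xi)=j_{1*}\xi_1 .
\end{equation}
Represent $\xi$ by a linear module $(\cE,F)$ on which $A_Q$ acts nondegenerately. By linearity, $A_Q$ acts on the fibre $\cE_u$ through $\cA^{op}_{g(u)}$. So tensoring $\Theta_1$ with $\cE$ amounts to setting $x=g(u)$. The result is the field $S\hot\cE_u$ over $\{(y,u):v=y-g(u)\in B\}$, on which $a$ acts by $\tau_{g(u),v}^{-1}(a(y))$. The operator $1\hot F$ is an $F$-connection, and the Kasparov product is given by the standard formula \cite[18.10.1]{Bl}
\[
b(v)\hot1+(1-b(v)^2)^{1/2}\hot F_u .
\]
In the coordinates $(v,u)$ this is the usual representative of $\beta_m\times\xi$, transported by $\tau_{g(u),v}$. This proves \eqref{eq:graph}.

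Now let $\xi\in K^n(Y,\alpha)$. It comes from $U=Y'\times\RR^n$ for some relatively compact open $Y'\subset Y$. Take $g=\pr_Y$ and any compact $Q$ with $Y'\subset Q\subset Y$. Define
\[
k_t:B\times Y'\times\RR^n\to Y\times\RR^m\times\RR^n,\qquad
k_t(v,y,w)=(y+tv,\ ty-(1-t)v,\ w).
\]
The matrix $\left(\begin{smallmatrix}1&t\\t&t-1\end{smallmatrix}\right)$ has determinant $t-1-t^2<0$, so $k_t$ is an isotopy of open embeddings. Its first component is $g_t$. Therefore $k_{t*}\xi_t$ lies in $K^{m+n}(Y,\alpha)$ and is independent of $t$. We have $k_1=j_1$ and $k_0(v,y,w)=(y,-v,w)$. As $m$ is even, $v\mapsto-v$ preserves $\beta_m$, and \eqref{eq:graph} gives
\[
R_Q(\hat\xi)=k_{1*}\xi_1=k_{0*}\xi_0=\beta_m\times\xi .
\]
If $\Phi\Psi(\xi)=0$, then $\hat\xi=0$ in $KK(A_Q,C_0(\RR^{m+n}))$ for $Q$ large enough. So $\beta_m\times\xi=0$, and $\xi=0$ by Bott periodicity.

\medskip
Thus $\Phi\Psi$ is bijective and $\Psi$ is surjective, so $\Psi$ and $\Phi$ are both bijective. Since $\Phi$ and $\Phi\Psi$ are homomorphisms, so is $\Psi$.
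\end{proof}

\begin{theorem}\label{thm:iso}
Let $X$ be a smooth manifold, or a paracompact Hausdorff space with the homotopy type of a finite CW complex. Then $\Phi:K^t_*(X,\alpha)\to K^a_*(X,\alpha)$ is an isomorphism.
\end{theorem}

\begin{proof}
Manifolds and finite CW complexes are retracts of open subsets of Euclidean spaces. So there are an open set $Y\subset\RR^m$, with $m$ even, and maps $i:X\to Y$ and $r:Y\to X$ such that $r\circ i$ is homotopic to the identity. Lifting the homotopy gives bundle maps $\cP\to r^*\cP\to\cP$ whose composite is homotopic to the identity. By naturality, the map $\Phi$ for $(X,\alpha)$ is a retract of the map $\Phi$ for $(Y,\alpha\circ r)$, and a retract of an isomorphism is an isomorphism.
\end{proof}

\section{The equality of the indices}\label{sec:index}

We need three standard facts, none of which involves a twisting. For a Euclidean vector bundle $p:V\to M$, let $\Cl(V)$ be its graded complex Clifford bundle. We write $\Gamma$ for the grading operator, $L_a$ and $R_a$ for left and right multiplication by $a$, and $\tilde v=v(1+|v|^2)^{-1/2}$.

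\begin{enumerate}
\item[(III)] (\textbf{Thom isomorphism}) The fibrewise Dirac operator $-i\sum e_j\partial_{e_j}$ on the spaces $L^2(V_x)\otimes\Cl(V_x)$ defines an invertible class
\[
d_V\in\RKK(M;C_0(V),C_0(M,\Cl(V))).
\]
If $V$ is oriented of even rank, the inverse $\lambda_V$ is the module $C_0(V,p^*\Cl(V))$, with $\Cl(V)$ acting on the left and with operator $iR_{\tilde v}\Gamma$. This is equivariant Bott periodicity \cite[\S5]{K1}, applied in the fibres of $V$.

\item[(IV)] (\textbf{Dirac classes}) A Dirac operator on a complete manifold is essentially self-adjoint and defines a K-homology class. The class depends only on the homotopy class of the Clifford module structure, not on the metric or the connection, and it is compatible with restriction to open subsets \cite[Chapters 10 and 11]{HR}.

\item[(V)] (\textbf{Products}) Let $(\cE_1,D_1)$ and $(\cE_2,D_2)$ be composable unbounded Kasparov modules, and put $T_\sigma u=\sigma\otimes u$. An unbounded Kasparov module $(\cE_1\hot\cE_2,D)$ represents their product if two conditions hold \cite[Theorem 13]{Ku}. First, $DT_\sigma-(-1)^{|\sigma|}T_\sigma D_2$ and its formal adjoint are bounded for homogeneous $\sigma$ spanning a dense subspace of $\cE_1$. Second, the domain of $D$ lies in that of $D_1\hot1$, and $\operatorname{Re}\langle(D_1\hot1)u,Du\rangle\geq0$ on it.
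\end{enumerate}

Let $M$ be a manifold properly embedded in $\RR^d$. Identify its normal bundle $p:N\to M$ with a tubular neighbourhood, and let $[N]\in KK(C_0(N),\Cl_d)$ be the restriction of $[\RR^d]$.

The bundle $\Lambda$ of complex forms on $M$ carries two anticommuting actions of $\Cl(TM)$, which together generate $\operatorname{End}\Lambda$. The first gives the symbol of the de Rham operator. The second makes that operator into Kasparov's fundamental class \cite[4.2]{K2}
\[
[M]\in KK(C_0(M,\Cl(TM)),\CC).
\]
Every module over the first action has the form $I\hot_{\Cl(TM)}\Lambda$, for a unique right module $I$ over the second. Apply this to $M\times\Cl_d$, on which $\Cl(TM)\hot\Cl(N)=\Cl_d$ acts from the left and $\Cl_d$ acts from the right. The resulting $I$ is a Morita equivalence from $\Cl(N)$ to $\Cl(TM)\hot\Cl_d$. It is the graded form of the isomorphism $I_*$ between the tangent and normal twistings in \cite[Section 3]{W}. By construction, $I\otimes[M]$ is the class of the Dirac operator $D_M$ of $M$ on the bundle $M\times\Cl_d$.

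The next lemma is the classical factorization of a Dirac operator along a vector bundle. We include its proof.

\begin{lemma}\label{lem:dirac}
In $KK(C_0(N),\Cl_d)$ we have $[N]=d_N\otimes I\otimes[M]$.
\end{lemma}

\begin{proof}
The Levi-Civita and normal connections give a metric connection on $TM\oplus N=M\times\RR^d$. Its spin lift $\nabla$ to $M\times\Cl_d$ is compatible with left multiplication and commutes with right multiplication. We use it to define $D_M$. Give the total space $N$ the complete metric determined by the splitting $TN\cong p^*(TM\oplus N)$.

The tensor product of the modules of $d_N$ and $D_M$ is $L^2(N,\Cl_d)$. On it consider
\[
D=D_v+D_h,\qquad D_v=-i\sum_j e_j\,\partial_{e_j},\qquad D_h=-i\sum_k f_k\,\nabla_{f_k^h}.
\]
Here $e_j$ and $f_k$ are orthonormal frames of $N$ and $TM$, and $f_k^h$ is the horizontal lift. This is a Dirac operator for the framing $TN\cong p^*(TM\oplus N)=N\times\RR^d$. That framing agrees along the zero section with the Euclidean framing of the tubular neighbourhood, so the two are homotopic. By (IV), $D$ represents $[N]$.

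We verify (V). Let $\sigma$ be a smooth, compactly supported, homogeneous section of $p^*\Cl(N)$. By the Leibniz rule, $DT_\sigma-(-1)^{|\sigma|}T_\sigma D_M$ is the operator $u\mapsto(D\sigma)\,p^*u$, which is bounded. Next, parallel transport is a linear isometry between fibres of $N$ and respects Clifford multiplication, so $D_v$ commutes with $\nabla_{f_k^h}$. It anticommutes with $f_k$, and hence with $D_h$. On smooth compactly supported sections, which form a core for $D$, we obtain
\[
\|Du\|^2=\|D_vu\|^2+\|D_hu\|^2,\qquad \operatorname{Re}\langle D_vu,Du\rangle=\|D_vu\|^2 .
\]
These give the domain and positivity conditions.
\end{proof}

We now treat symbols. Let $X$ be a manifold, properly embedded in $\RR^m$ with $m$ even, and let $p:N\to X$ be its normal bundle. Identify $T^*X$ with $TX$, and use the Morita equivalence $\Cl_m\sim\CC$ for which $\beta_m\otimes[\RR^m]=1$. By (II) and (III), the equation
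\begin{equation}\label{eq:thom}
\xi\otimes d_{TX}=\xi_N\otimes d_N\otimes I
\end{equation}
defines an isomorphism $\xi\mapsto\xi_N$ from $K^n(T^*X,\alpha\circ\pi)$ to $K^n(N,\alpha\circ p)$.

\begin{definition}
For $\xi\in K^n(T^*X,\alpha\circ\pi)$, put
\[
\ind_t(\xi)=p_*\Psi(\xi_N)\in K^t_n(X,\alpha),\qquad
\ind_a(\xi)=\hat\xi\otimes d_{TX}\otimes[X]\in K^a_n(X,\alpha).
\]
\end{definition}

These are the maps of \cite[Remark 5.3]{W}: a Thom isomorphism followed by the collapse map, or by the cap product with the fundamental class. Because we use graded Clifford bundles, $X$ need not be orientable.

\begin{theorem}\label{thm:symbol}
On $K^n(T^*X,\alpha\circ\pi)$ we have $\Phi\circ\ind_t=\ind_a$, and both indices are isomorphisms.
\end{theorem}

\begin{proof}
Proposition \ref{prop:Phi}, Lemma \ref{lem:dirac} and equation \eqref{eq:thom} give, in turn,
\[
\Phi(\ind_t\xi)=\hat\xi_N\otimes[N]=\hat\xi_N\otimes d_N\otimes I\otimes[X]=\hat\xi\otimes d_{TX}\otimes[X]=\ind_a\xi .
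\]
The map $\Psi$ for the open set $N$ is an isomorphism by Proposition \ref{prop:open}, and $p_*$ is one by homotopy invariance. Hence $\ind_t$ is an isomorphism. By Theorem \ref{thm:iso}, so is $\ind_a$.
\end{proof}

Finally, let $X$ be any paracompact Hausdorff space. A closed \emph{$\alpha$-twisted $Spin^c$ manifold} over $X$ \cite[Definition 3.1]{W} is a closed oriented manifold $M$, with a map $\iota:M\to X$ and a homotopy $\eta$ between $W_3\circ\nu$ and $\alpha\circ\iota$. Here $\nu$ classifies the stable normal bundle. Embed $M$ in $\RR^d$ with codimension divisible by $8$, and put $Q=\iota(M)$.

Without its grading, $\Cl(N)$ is the bundle of matrix algebras that represents $W_3\circ\nu$. So $\eta$ gives an isomorphism $\iota^*\cA\cong\Cl(N)\otimes\cK$, where $\cK$ denotes the compact operators. The oriented volume element $\omega$ of $N$ satisfies $\omega^*=\omega$ and $\omega^2=1$, and it implements the grading of $\Cl(N)$. The graded and ungraded algebras are therefore Morita equivalent. On Kasparov modules, the equivalence changes the grading and the operator by
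\begin{equation}\label{eq:ungrade}
(\Gamma,F)\longmapsto(\omega\Gamma,\omega F).
\end{equation}
Pull-back along $\iota$ followed by these equivalences gives $[\eta]\in KK(C(Q,\cA),C(M,\Cl(N)))$. Also, Clifford multiplication by $\tilde v$ on the spinors of $N$, graded by $\omega$, defines through $\eta$ the twisted Thom class $\theta\in K(N,\iota\circ p)$.

\begin{definition}
The indices of a closed $\alpha$-twisted $Spin^c$ manifold are
\[
\ind_t(M)=[N,\iota\circ p,\theta],\qquad \ind_a(M)=[\eta]\otimes I\otimes[M],
\]
the second being regarded as an element of $K^a_d(X,\alpha)$ by \eqref{eq:conj}.
\end{definition}

This restates Definitions 4.5 and 3.7 of \cite{W}. There the topological index is the Pontrjagin--Thom collapse followed by the map that classifies the spinor Thom class, and the analytical index is $\iota_*\eta_*I_*[M]$.

\begin{theorem}\label{thm:spinc}
Every closed $\alpha$-twisted $Spin^c$ manifold satisfies $\Phi(\ind_t(M))=\ind_a(M)$. This class depends only on the twisted bordism class of $M$.
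\end{theorem}

\begin{proof}
We suppress the factor $\cK$. The Hilbert--Schmidt operators on the spinors of $N_x$ form the algebra $\Cl(N_x)$. So $\hat\theta$ is the module $C_0(N,p^*\Cl(N))$, with operator $L_{\tilde v}$ and grading $L_\omega$, and with the algebra acting on the right. The map $T\mapsto T^*$ identifies its complex conjugate with the same module, with operator $R_{\tilde v}$ and grading $R_\omega$, and with the algebra acting on the left.

On the other hand $\Gamma=L_\omega R_\omega$, so \eqref{eq:ungrade} turns $\lambda_N$ into this module with grading $R_\omega$ and operator $iR_{\tilde v}R_\omega$. The even unitary $\exp(-i\pi R_\omega/4)$ commutes with the algebra and conjugates $R_{\tilde v}$ to $iR_{\tilde v}R_\omega$. Thus the complex conjugate of $\hat\theta$ is $[\eta]\otimes\lambda_N$. Under \eqref{eq:conj}, Lemma \ref{lem:dirac} now gives
\[
\Phi(\ind_t(M))=[\eta]\otimes\lambda_N\otimes[N]=[\eta]\otimes\lambda_N\otimes d_N\otimes I\otimes[M]=\ind_a(M).
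\]
The Thom class of a twisted bordism embedded in $[0,1]\times\RR^d$ is a family of Euclidean cycles over $[0,1]$. So $\ind_t$ is bordism invariant, and hence so is $\ind_a$.
\end{proof}

Theorems \ref{thm:iso}, \ref{thm:symbol} and \ref{thm:spinc} together prove the Main Theorem.

\section{Final remarks}

The bijectivity of $\ind_t$ and $\ind_a$ in Theorem \ref{thm:symbol} is Poincar\'e duality in topological and in analytical twisted K-theory. The triangle then determines $\Phi$, so for closed oriented manifolds our map is that of \cite{W}, up to the sign conventions fixed above. The formula of Proposition \ref{prop:Phi} shows in addition that it is natural for all continuous maps. Its inverse is explicit as well: on an open subset of Euclidean space it sends $z\in KK(A_Q,C_0(\RR^d))$ to $\Psi R_Q(z)$.

We have not treated the separate result \cite[Theorem 6.4]{W} on geometric twisted K-homology. It requires classes to be represented by twisted $Spin^c$ manifolds carrying ordinary vector bundles, and the Main Theorem does not depend on such representatives.

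\end{document}
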